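\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}_\Lambda}
\newcommand{\APPL}{\textup{APPL}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bsem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\tr}[3]{\langle #1\rangle\ #2\ \langle #3\rangle}
\newcommand{\fix}[1]{\mathsf{fix}(#1)}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\sk}{\mathsf{skip}}
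\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\fin}{\hfill$\lozenge$}
\newcommand{\rul}[3]{\text{(#1)}\ \dfrac{#2}{#3}}

\title{Finite Derivations in the Program Logic\\ of Abstract Interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \APPL{} of Baldan, Bruni, Ranzato and Rigo turns abstract interpretation into a Hoare-style proof system, with a rule for case analysis over dense covers. It is relatively complete, but its derivations may branch infinitely, and its authors ask for which domains and primitives finite covers are enough.
We strengthen relative completeness to completeness with finite derivations and determine when the stronger property holds. Over arbitrary interpretation domains we give an exact criterion on programs and a sufficient condition on primitives. Over integer template domains, linear or not, we characterise the domains and the primitives themselves. In the presence of table lookups, finite derivations suffice if and only if the domain has a separation property and every assignment and guard is piecewise monotone.
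Among linear templates, the domains that qualify are exactly the products of intervals and hexagons. On every other one, octagons included, a loop-free counter program already needs an infinite cover. Over intervals, finite derivations suffice for nested loops with multiplication, and validity is decidable as a consequence, but they do not suffice once two variables can be added.
\end{abstract}

\section{Introduction}\label{sec:intro}

A completeness theorem for a program logic promises a proof of every valid specification. In Cook's theorem for Hoare logic~\cite{Cook} that proof is a finite tree, which can be searched for and checked given an oracle for its side conditions. Abstract interpretation~\cite{CC77} supplies assertion languages, such as intervals and octagons, whose side conditions are often decidable. A complete logic over such assertions should therefore provide checkable certificates.

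Baldan, Bruni, Ranzato and Rigo~\cite{APPL} introduced the logic \APPL{} for this kind of assertion language. Its rule (join) splits a precondition into a \emph{dense} family of cases, one that leaves no basis element of the domain uncovered. They prove that \APPL{} is sound and relatively complete for a semantics that is in general finer than the usual abstract one. Their proof, however, splits each precondition into all its basis elements. An unbounded interval is split into infinitely many points, so the derivation is infinite even when the program has no loop.

\paragraph{Research question.}
The following problem is left open in~\cite[\S7]{APPL}.
\begin{center}
\emph{For which domains and primitives does every valid triple have a proof with finite covers?}
\end{center}
We call this property \emph{finite completeness}. It concerns programs built from sequencing, choice and the fixpoint command $\fix{\rr}$, which include all while programs. The Kleene star is treated separately (Proposition~\ref{pr:star}).

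\paragraph{The challenges.}
The two known situations in which (join) can be dropped are an additive semantics and a trivial basis~\cite[\S4.1]{APPL}. Intervals with guards, over the basis of points, fall under neither. Going further raises two difficulties.

\medskip\noindent
\emph{Challenge 1: Invariants do not merge.}
Each input of a loop has its own least invariant. A finite proof must replace these by finitely many invariants, although the join of two invariants need not be an invariant.

\medskip\noindent
\emph{Challenge 2: Points do not stay points.}
After a choice, a single input state has become an abstract element. A command that behaves well on families of states may behave badly on families of such elements. Whether it does depends on the geometry of the domain.

\paragraph{Our contribution.}
Call a map \emph{almost additive} if every sequence of inputs has a subsequence along which the map preserves infinite joins. This property survives composition, choice and least fixpoints, which meets the first challenge. A separation property of the domain transfers it from states to arbitrary elements, which meets the second. For template domains both conditions turn out to be necessary.

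\paragraph{Summary.}
We prove the following.
\begin{itemize}
\item Under the hypotheses of the completeness theorem of~\cite{APPL}, finite completeness is equivalent to a compactness property of the semantics (Theorem~\ref{th:criterion}). For a general class of countable domains, that property follows from almost additivity of the primitives (Theorem~\ref{th:finite}).
\item Over any integer template domain, a set of deterministic primitives that includes table lookups is finitely complete if and only if the domain is \emph{asymptotically separated} and each primitive is \emph{piecewise monotone} (Theorem~\ref{th:main}).
\item A linear template is finitely complete for counter programs if and only if it is a product of intervals and hexagons (Theorem~\ref{th:linear}). We also list exactly the affine assignments and linear guards that can be added (Corollary~\ref{co:affine}). Neither result assumes tables.
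\item In the positive linear cases, validity is decidable whenever it is decidable for the primitives (Corollary~\ref{co:decide}).
\end{itemize}
The proofs are in the Appendix.

\section{Illustrative Examples}\label{sec:examples}

In these examples a program is run separately on each input state, and the branches of a choice are joined in the abstract domain. Theorem~\ref{th:criterion} will justify the claims of non-derivability.

\paragraph{A finite cover for multiplication.}
Over intervals, consider
\[
\tr{\top}{z:=x*y;\ (z=7?)}{-7\le x\le 7}.
\]
Cover $\top$ by the strip $-7\le x\le 7$ and by the six boxes that combine one of $x\ge 8$, $x\le -8$ with one of $y\ge1$, $y=0$, $y\le -1$. On each of the six boxes the interval computed for $z$ misses $7$. Seven cases thus replace infinitely many.

\paragraph{An obstruction in the domain.}
Over octagons~\cite{Mine}, consider
\[
\tr{x=y}{(\inc x+\inc y);\ (x=y?)}{\varnothing}.
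\]
From the state $(j,j)$ the choice produces an octagon on the line $x+y=2j+1$. No integer point of that line passes the guard, so the triple is valid. Some member of any finite cover contains two states $(i,i)$ and $(j,j)$ with $i<j$. From that member the choice produces an octagon containing $(i+1,i+1)$, which passes the guard. There is no finite derivation, although octagons represent every command of the program exactly.

\paragraph{An obstruction in the commands.}
Over intervals again, consider
\[
\tr{x\ge0}{x:=2*x;\ \fix{x:=x-3*(x\bmod 2)}}{x\ge 0}.
\]
The loop body fixes every even number, so the triple is valid. A case with two inputs is sent by the first assignment to an interval containing an odd number $n$. An invariant containing $n$ contains $n-3$, hence $n-2$, and so is unbounded below. Again there is no finite derivation.

\section{Semantic Model}\label{sec:model}

This section recalls what we use from~\cite{APPL}.

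\subsection{Commands and Semantics}

An \emph{interpretation domain} $(D,\sq,B)$ is a complete lattice with a subset $B$, the basis, such that $d=\bigsqcup B(d)$ for all $d$, where $B(d)\triangleq\{b\in B\mid b\sq d\}$. We write $\down X$ for the down closure of $X$. A set $X\subseteq D$ is \emph{dense} if $B(\bigsqcup X)\subseteq\down X$.

Fix a set $E$ of elementary commands. Each $\e\in E$ comes with a monotone map $\bsem{\e}:B\to D$, and $E$ always contains the identity $\sk$. Commands are generated by
$\rr::=\e\mid\rr;\rr\mid\rr+\rr\mid\fix{\rr}\mid\rr^*$.
The full semantics is $\sem{\rr}d\triangleq\bigsqcup_{b\in B(d)}\bsem{\rr}b$, where
\begin{align*}
\bsem{\rr_1;\rr_2}b&\triangleq\sem{\rr_2}(\bsem{\rr_1}b), &
\bsem{\rr_1+\rr_2}b&\triangleq\bsem{\rr_1}b\sqcup\bsem{\rr_2}b,\\
\bsem{\fix{\rr}}b&\triangleq\lfp(\lambda y.\ b\sqcup\sem{\rr}y), &
\bsem{\rr^*}b&\triangleq\textstyle\bigsqcup_{i\ge0}\sem{\rr}^i\,b .
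\end{align*}
These maps are monotone, $\sem{\rr}$ agrees with $\bsem{\rr}$ on $B$, and $\sem{\rr}$ preserves joins of dense sets. An element $d$ with $\sem{\rr}d\sq d$ is an \emph{invariant} of $\rr$.

\subsection{The Logic}

Assertions range over a set $\Lang\subseteq D$. Put $\Lang_B\triangleq\Lang\cap B$ and $\Lang_B(d)\triangleq\Lang\cap B(d)$. The language $\Lang$ is \emph{expressive} if it is closed under arbitrary joins, $\bsem{\rr}(\Lang_B)\subseteq\Lang$ for all $\rr$, and $B(h)\subseteq\down\Lang_B(h)$ for all $h\in\Lang$. In particular $\Lang=D$ is expressive. A triple $\tr{h}{\rr}{k}$ is \emph{valid} if $\sem{\rr}h\sq k$.

Figure~\ref{fig:rules} lists the rules. Of widening and narrowing we only use that $h\sq h\nabla h'$ and $k\sqcap h'\sq k\Delta h'$. It is proved in~\cite[\S4.1]{APPL} that every rule preserves validity, and that every valid triple is derivable when $\Lang$ is expressive.

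\begin{figure}[t]
\footnotesize
\begin{gather*}
\rul{basic}{\sem{\e}h\sq k}{\tr{h}{\e}{k}}\qquad
\rul{seq}{\tr{h}{\rr_1}{k'}\quad\tr{k'}{\rr_2}{k}}{\tr{h}{\rr_1;\rr_2}{k}}\qquad
\rul{cons}{h\sq h'\quad\tr{h'}{\rr}{k'}\quad k'\sq k}{\tr{h}{\rr}{k}}\\[1.5ex]
\rul{choice}{\tr{h}{\rr_1}{k_1}\quad\tr{h}{\rr_2}{k_2}\quad k_1\sqcup k_2\sq k}{\tr{h}{\rr_1+\rr_2}{k}}\qquad
\rul{inv-fix}{\tr{h}{\rr}{h}}{\tr{h}{\fix{\rr}}{h}}\\[1.5ex]
\rul{join}{\{h_i\}_{i\in I}\text{ dense}\quad h\sq\bigsqcup_i h_i\quad\forall i.\,\tr{h_i}{\rr}{k_i}\quad\bigsqcup_i k_i\sq k}{\tr{h}{\rr}{k}}\\[3ex]
\rul{rec-fix}{\tr{h}{\sk+\rr}{h'}\quad\tr{h'}{\fix{\rr}}{k}}{\tr{h}{\fix{\rr}}{k}}\qquad
\rul{widen}{\tr{h}{\sk+\rr}{h'}\quad\tr{h\nabla h'}{\fix{\rr}}{k}}{\tr{h}{\fix{\rr}}{k}}\\[1.5ex]
\rul{narrow}{\tr{h}{\fix{\rr}}{k}\quad\tr{k}{\rr}{k'}\quad h\sqcup k'\sq h'}{\tr{h}{\fix{\rr}}{k\Delta h'}}\qquad
\rul{meet}{h\sq\bigsqcap_i h_i\quad\forall i.\,\tr{h_i}{\rr}{k_i}\quad\bigsqcap_i k_i\sq k}{\tr{h}{\rr}{k}}\\[3ex]
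\rul{fix-star}{\tr{h}{\fix{\rr}}{k}}{\tr{h}{\rr^*}{k}}\qquad
\rul{rec-star}{\tr{h}{\rr^*}{k'}\quad\tr{k'}{\rr}{l}\quad h\sqcup l\sq k}{\tr{h}{\rr^*}{k}}\\[1.5ex]
\rul{iter}{\forall i\in\N.\,\tr{h_i}{\rr}{h_{i+1}}\quad\bigsqcup_i h_i\sq k}{\tr{h_0}{\rr^*}{k}}
\end{gather*}
\caption{The rules of \APPL{}~\cite{APPL}. We call the first six the \emph{core} rules.}
\label{fig:rules}
\end{figure}

\section{Finite Completeness of \APPL{}}\label{sec:general}

\begin{definition}[Finite completeness]
\APPL{} is \emph{finitely complete} for $E$ if every valid triple whose command is star-free and built from $E$ has a derivation that is a finite tree.\fin
\end{definition}

A derivation by core rules is finite exactly when all its dense covers are finite.

\subsection{An Exact Criterion}

We first describe what can be proved about a command without splitting its precondition, assuming that its immediate subcommands are analysed exactly.

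\begin{definition}[Unsplit semantics]
For star-free $\rr$, the map $\rr^\sharp:D\to D$ is given by
\begin{align*}
\e^\sharp d&\triangleq\sem{\e}d, & (\rr_1+\rr_2)^\sharp d&\triangleq\sem{\rr_1}d\sqcup\sem{\rr_2}d,\\
(\rr_1;\rr_2)^\sharp d&\triangleq\sem{\rr_2}(\sem{\rr_1}d), & \fix{\rr}^\sharp d&\triangleq\lfp(\lambda y.\ d\sqcup\sem{\rr}y).\tag*{$\lozenge$}
\end{align*}
\end{definition}

The map $\rr^\sharp$ is monotone and agrees with $\sem{\rr}$ on $B$. Hence $\sem{\rr}d\sq\rr^\sharp d$ for all $d$.

\begin{theorem}[Criterion for finite completeness]\label{th:criterion}
For any interpretation domain, expressive language $\Lang$ and set $E$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item \APPL{} is finitely complete for $E$.
\item Every valid star-free triple has a finite derivation by core rules.
\item For every star-free $\rr$ and $h\in\Lang$ there is a finite set $K\subseteq\Lang$ of elements below $h$ such that $B(h)\subseteq\down K$ and $\rr^\sharp d\sq\sem{\rr}h$ for all $d\in K$.
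\end{enumerate}
If $\Lang$ is countable, they are also equivalent to:
\begin{enumerate}[\rm(1),start=4]
\item For every star-free $\rr$, every $h\in\Lang$ and every sequence $(b_j)_{j\in\N}$ in $\Lang_B(h)$, there is an infinite $J\subseteq\N$ with $\rr^\sharp(\bigsqcup_{j\in J}b_j)\sq\sem{\rr}h$.
\end{enumerate}
\end{theorem}

In particular, widening, narrowing and finite meets have no effect on finite completeness.

\subsection{Almost Additivity}

The criterion quantifies over all programs. The next notion lets us check primitives instead.

\begin{definition}[Almost additivity, tameness]
A monotone $F:D\to D$ is \emph{additive along} a sequence $(d_j)$ if $F(\bigsqcup_{j\in J}d_j)=\bigsqcup_{j\in J}Fd_j$ for every infinite set $J$ of indices. It is \emph{almost additive} if every sequence in $D$ has a subsequence along which $F$ is additive. It is \emph{almost additive on the basis} if this holds for every sequence in $B$.

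The domain is \emph{tame} if every monotone $F$ that satisfies $Fd=\bigsqcup_{b\in B(d)}Fb$ for all $d$, and is almost additive on the basis, is almost additive.\fin
\end{definition}

\begin{lemma}[Closure properties]\label{le:closure}
If $F$ and $G$ are almost additive, then so are $G\circ F$, $F\sqcup G$ and $d\mapsto\lfp(\lambda y.\ d\sqcup Fy)$.
\end{lemma}

\begin{theorem}[Finite relative completeness]\label{th:finite}
Let $D$ be countable and tame, and let $\Lang=D$. If $\sem{\e}$ is almost additive on the basis for every $\e\in E$, then \APPL{} is finitely complete for $E$.
\end{theorem}

\subsection{The Kleene Star}

It is shown in~\cite[\S4.1]{APPL} that the star can require the infinitary rule (iter). We can say exactly what finite derivations prove about it. Let $\rr^\circ$ be $\rr$ with every subcommand $\s^*$ replaced by $\fix{\s}$.

\begin{proposition}[Finite derivations read the star as a fixpoint]\label{pr:star}
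If $\tr{h}{\rr}{k}$ has a finite derivation, then $\tr{h}{\rr^\circ}{k}$ is valid. The converse holds when $\Lang$ is expressive and \APPL{} is finitely complete for $E$.
\end{proposition}

\begin{example}[The star must be excluded]
Over intervals let $\rr\triangleq(0\le x\le 1?);\,x:=x+2$. Then $\sem{\rr^*}[0,0]=[0,2]$ and $\sem{\fix{\rr}}[0,0]=[0,3]$. So the valid triple $\tr{[0,0]}{\rr^*}{[0,2]}$ has no finite derivation.\fin
\end{example}

\section{Template Domains}\label{sec:templates}

Let $\Sigma\triangleq\Z^n$ be the set of states over $n\ge1$ variables. A \emph{template} is a finite set $\Lambda$ of functions $\ell:\Sigma\to\Z$, called \emph{forms}, that contains the variables and is closed under negation. Forms need not be linear. The domain $\T$ consists of the sets
\[
\{\sigma\in\Sigma\mid\forall\ell\in\Lambda.\ \ell\sigma\le c_\ell\},\qquad c_\ell\in\Z\cup\{+\infty\},
\]
ordered by inclusion. It is a countable complete lattice. As in~\cite[\S3.3]{APPL}, the basis consists of the singletons, which we identify with states. We take $\Lang=\T$. The join of a set of states is called its \emph{hull}. The \emph{bounds} of $d\in\T$ are $u_\ell(d)\triangleq\sup_{\sigma\in d}\ell\sigma\in\Z\cup\{\pm\infty\}$.

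A command $\e$ is \emph{finitely branching} if each $\bsem{\e}\sigma$ is a finite set. It is \emph{deterministic} if each $\bsem{\e}\sigma$ has at most one state, and we then treat it as a partial function $\sigma\mapsto\e\sigma$. Assignments and guards are deterministic.

\subsection{Characterisation of Domains and Primitives}

A characterisation that examines one primitive at a time has to assume some fixed stock of commands.

\begin{example}[Finite completeness is not closed under unions]\label{ex:union}
Over intervals in one variable, $F\triangleq\sem{\mathit{even}(x)?}$ satisfies $F\circ F=F\sq\mathrm{id}$. For $E=\{\sk,\mathit{even}(x)?\}$, induction gives $\rr^\sharp=\sem{\rr}\in\{\mathrm{id},F\}$ for all star-free $\rr$, so \APPL{} is finitely complete. The same holds for $\mathit{odd}(x)?$. With both guards, $\tr{\top}{\mathit{even}(x)?;\mathit{odd}(x)?}{\varnothing}$ is valid and has no finite derivation.\fin
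\end{example}

Our stock consists of case statements with nested conditions and monotone results.

\begin{definition}[Regular sequences, tables]
A sequence $(d_j)$ in $\T$ is \emph{regular} if, for each $\ell\in\Lambda$, the bounds $u_\ell(d_j)$ are constant or form a strictly monotone sequence of integers. Let $P_0\sq P_1\sq\cdots$ be a chain in $\T$ and $(\pi_j)$ a regular sequence of states. The associated \emph{table} is the deterministic command that sends $\sigma$ to $\pi_j$ for the least $j$ with $\sigma\in P_j$, and is undefined if there is no such $j$.\fin
\end{definition}

The condition on the domain says that elements avoiding a growing obstacle can be merged without hitting it.

\begin{definition}[Asymptotic separation]
$\T$ is \emph{asymptotically separated} if, for every sequence $(d_j)$ and every chain $P_0\sq P_1\sq\cdots$ in $\T$ with $d_j\cap P_j=\varnothing$ for all $j$, there is an infinite $J$ such that $(\bigsqcup_{j\in J}d_j)\cap P_{\min J}=\varnothing$.\fin
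\end{definition}

\begin{proposition}[Separation gives tameness]\label{pr:tame}
An asymptotically separated template domain is tame.
\end{proposition}

The condition on a deterministic primitive is monotonicity in the absolute values of the forms, up to a finite case distinction.

\begin{definition}[Piecewise monotone command]
A \emph{cell} is a non-empty element of $\T$ on which no form takes both a positive and a negative value. For states of a cell, write $\sigma\preceq\tau$ if $|\ell\sigma|\le|\ell\tau|$ for all $\ell\in\Lambda$. A cell is \emph{good} for a deterministic $\e$ if either $\e$ is undefined throughout it, or $\e$ is defined throughout it and each $\ell\circ\e$ with $\ell\in\Lambda$ is monotone or antitone on it with respect to $\preceq$. The command is \emph{piecewise monotone} if $\Sigma$ is a finite union of good cells.\fin
\end{definition}

\begin{example}[Intervals]\label{ex:int}
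When $\Lambda$ consists of the variables and their opposites, the closed orthants are good cells for $x:=y*z$, $x:=\min(y,z)$, $x:=\max(y,z)$, $x:=|y|+|z|$ and $x:=y^2+z^2$. The guards $x\le c?$ and the assignments $x:=p(y)$, with $p$ an integer polynomial in one variable, are also piecewise monotone. The assignments $x:=y+z$ (for distinct $y,z$) and $x:=y\bmod2$ are not.\fin
\end{example}

\begin{proposition}[Almost additivity on states]\label{pr:states}
Over any template domain:
\begin{enumerate}[\rm(1)]
\item a deterministic $\e$ is piecewise monotone if and only if $\sem{\e}$ is almost additive on the basis;
\item every table is piecewise monotone.
\end{enumerate}
\end{proposition}

Tables can turn any failure of almost additivity into a triple that needs an infinite cover.

\begin{proposition}[Necessity of almost additivity]\label{pr:necessity}
If $E$ contains all tables and \APPL{} is finitely complete for $E$, then $\sem{\e}$ is almost additive for every finitely branching $\e\in E$.
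\end{proposition}

Together these results give the main theorem.

\begin{theorem}[Characterisation of finite completeness]\label{th:main}
Let $\T$ be a template domain and $E$ a set of finitely branching commands that contains all tables. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item \APPL{} is finitely complete for $E$.
\item $\sem{\e}$ is almost additive for every $\e\in E$.
\item $\T$ is asymptotically separated, and $\sem{\e}$ is almost additive on the basis for every $\e\in E$. For deterministic $\e$, the latter means that $\e$ is piecewise monotone.
\end{enumerate}
The implication {\rm(3)}$\Rightarrow${\rm(1)} holds for every set $E$.
\end{theorem}

Over an asymptotically separated domain, the piecewise monotone commands are therefore the largest finitely complete set of deterministic commands containing the tables.

\subsection{Linear Templates}

Now let all forms be linear. Removing the zero form and dividing each form by the greatest common divisor of its coefficients does not change $\T$, so we assume this has been done. The \emph{counter commands} are $\sk$, the increments $\inc x$, the decrements $\dec x$, and the guards $\ell\le c?$ with $\ell\in\Lambda$ and $c\in\Z$.

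\begin{definition}[Hexagonal template]
$\Lambda$ is \emph{hexagonal} if each form is $\pm x$ or $\pm x\pm y$, and each variable occurs in at most one pair $\pm\ell$ of two-variable forms.\fin
\end{definition}

The non-empty elements of $\T$ are then products of intervals and of possibly degenerate or unbounded hexagons. A hexagon bounds $x$, $y$ and just one of $x-y$, $x+y$.

\begin{theorem}[Classification of linear templates]\label{th:linear}
For a linear template $\Lambda$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item \APPL{} is finitely complete for the counter commands.
\item $\T$ is asymptotically separated.
\item $\Lambda$ is hexagonal.
\end{enumerate}
When they fail, some valid triple for a loop-free counter program has no finite derivation.
\end{theorem}

Intervals qualify in every dimension. Octagons fail from two variables on. Zones, whose forms are $\pm x$ and $x-y$, fail from three variables on. For affine programs the classification of primitives needs no tables either.

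\begin{corollary}[Affine programs]\label{co:affine}
Let $E$ consist of the counter commands, any set of affine assignments, and any set of linear guards $m\le c?$ closed under negation, all with integer coefficients. Then \APPL{} is finitely complete for $E$ if and only if $\Lambda$ is hexagonal and each of the following is an integer multiple of a form in $\Lambda$: the form $m$ of each guard, and the linear part of $\ell\circ\e$ for each assignment $\e$ and $\ell\in\Lambda$.
\end{corollary}

Over intervals, the admissible affine assignments are thus exactly $x:=a*y+c$, where $y$ may be $x$.

\subsection{Decidability}

\begin{corollary}[Decidability of validity]\label{co:decide}
Let $\Lambda$ be hexagonal and $E$ an effectively presented set of piecewise monotone commands for which the side condition of {\rm(basic)} is decidable. Then validity of star-free triples is decidable, and a finite derivation of each valid triple can be computed.
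\end{corollary}

This covers interval programs with arbitrarily nested loops over counter commands, constant assignments and $x:=y*z$, uniformly in the number of variables. If $x:=y+z$ is added, a loop-free program can evaluate any integer polynomial and test it for zero. Validity with precondition $\top$ and postcondition $\varnothing$ then says that the polynomial has no integer root, which is undecidable~\cite{Mat}.

\section{Related Work}\label{sec:related}

\paragraph{Program logics and abstract interpretation.}
Cousot, Cousot, Logozzo and Barnett~\cite{CCLB} observed that the disjunction rule can be unsound for abstract assertions. The logic studied here, its semantics, the notion of density and the question we address are all due to Baldan et al.~\cite{APPL}, the closest earlier work. They remove (iter) for star-free programs but retain infinite instances of (join). We know of no earlier characterisation of when those can be avoided.

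\paragraph{Local completeness.}
For deterministic $\e$ and a set $X$ of states, the equation $\sem{\e}(\bigsqcup X)=\bigsqcup_{\sigma\in X}\sem{\e}\sigma$ is local completeness of $\e$ on $X$, in the sense of Bruni, Giacobazzi, Gori and Ranzato~\cite{LCL}. Its recursion-theoretic structure is studied by Carpenter and Giacobazzi~\cite{CG}. Almost additivity on the basis asks that every infinite set of states have an infinite subset on all of whose infinite subsets $\e$ is locally complete. The extraction of monotone subsequences that we use throughout is the standard argument for Dickson's lemma~\cite{Dickson}.

\paragraph{Case splitting.}
Trace partitioning~\cite{RM} improves the precision of an analyser by keeping finitely many cases apart. Beutner, Ong and Zaiser~\cite{BOZ} prove that, under continuity and separability assumptions, subdividing intervals approximates the semantics of probabilistic programs arbitrarily well. Our results concern exact agreement with an abstract semantics on unbounded inputs.

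\paragraph{Templates and exact fixpoints.}
Linear templates are due to Sankaranarayanan, Sipma and Manna~\cite{SSM}, and non-linear ones are studied by Adj\'e, Gaubert and Goubault~\cite{AGG}. Policy iteration~\cite{Costan,GS} reduces a fixpoint problem to finitely many simpler ones, and the fixpoint case of Lemma~\ref{le:closure} is in the same spirit. Gawlitza and Seidl~\cite{GS} and Leroux and Sutre~\cite{LS} compute least solutions of interval constraints with multiplication. Those constraints describe the usual inductive semantics, whereas Corollary~\ref{co:decide} concerns the finer semantics of~\cite{APPL}.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have determined when the completeness theorem of \APPL{} holds with finite derivations. For template domains the answer splits into a separation property of the domain and a monotonicity property of each primitive. For linear templates and affine programs both can be read off the coefficients.

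\paragraph{Future work.}
Outside template domains, our exact criterion quantifies over programs, and our condition on primitives is only shown to be sufficient. For non-affine primitives, necessity is proved in the presence of tables. Example~\ref{ex:union} shows that some such assumption is needed, but a smaller stock of commands may be enough. Finally, our compactness argument gives no bound on the size of covers, so the complexity of the problem in Corollary~\ref{co:decide} remains to be determined.

\appendix

\section{Proofs for Section~\ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
For $h\in\Lang$, expressiveness gives $\sem{\rr}h=\bigsqcup_{b\in\Lang_B(h)}\bsem{\rr}b\in\Lang$. Least fixpoints are reached by transfinite iteration and $\Lang$ is closed under joins, so $\rr^\sharp h\in\Lang$ as well. The implication (2)$\Rightarrow$(1) is trivial.

\medskip\noindent
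(3)$\Rightarrow$(2). By (cons) it suffices to derive $\tr{h}{\rr}{\sem{\rr}h}$ for all $h\in\Lang$. We use induction on $\rr$. First, $\tr{d}{\rr}{\rr^\sharp d}$ has a finite core derivation for every $d\in\Lang$. For an elementary command, a sequence or a choice, apply (basic), (seq) or (choice), with premises from the inductive hypothesis. For $\rr=\fix{\s}$, the element $y=\rr^\sharp d$ is an invariant of $\s$ above $d$. The inductive hypothesis and (cons) give $\tr{y}{\s}{y}$, and we conclude by (inv-fix) and (cons).

Now take $K$ as in (3). It has join $h$ and is dense. One finite instance of (join) gives $\tr{h}{\rr}{\sem{\rr}h}$.

\medskip\noindent
(1)$\Rightarrow$(3). We claim that if a star-free triple $\tr{h}{\rr}{k}$ has a finite derivation, then there is a finite $K\subseteq D$ with $B(h)\subseteq\down K$ and $\rr^\sharp d\sq k$ for all $d\in K$. We use induction on the derivation, all of whose triples are star-free and valid.
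\begin{itemize}
\item (basic), (seq), (choice), (inv-fix). Validity of the premises gives $\rr^\sharp h\sq k$. Take $K=\{h\}$.
\item (cons). Keep the set of the premise.
\item (join). Take the union of the finitely many sets of the premises. It covers $B(h)$ by density.
\item (meet). With sets $K_1,\dots,K_q$ for the premises, take all meets $d_1\sqcap\dots\sqcap d_q$ with $d_i\in K_i$, and use monotonicity of $\rr^\sharp$. For $q=0$ we have $k=\top$ and $K=\{\top\}$.
\item (rec-fix), (widen). The precondition of the second premise is above $h$, by validity of the first premise or by the property of $\nabla$. Keep the set of the second premise.
\item (narrow), with $\rr=\fix{\s}$ and $k,k',h'$ as in the rule. For $d$ in the set of the first premise let $y=\rr^\sharp(d\sqcap h)$. Then $y\sq k$, and so $y=(d\sqcap h)\sqcup\sem{\s}y\sq h\sqcup k'\sq h'$. Hence $y\sq k\sqcap h'\sq k\Delta h'$. Take the elements $d\sqcap h$.
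\end{itemize}
Apply the claim with $k=\sem{\rr}h$, and replace each $d\in K$ by $\bigsqcup\Lang_B(d\sqcap h)$. The new elements are in $\Lang$ and below $d\sqcap h$. They cover $\Lang_B(h)$, hence $B(h)$.

\medskip\noindent
(3)$\Rightarrow$(4). Infinitely many $b_j$ lie below the same element of $K$.

\medskip\noindent
(4)$\Rightarrow$(3). Write the countable set $G=\{d\in\Lang\mid d\sq h,\ \rr^\sharp d\sq\sem{\rr}h\}$ as a union of finite sets $K_0\subseteq K_1\subseteq\cdots$. If (3) fails, choose $b_j\in\Lang_B(h)\setminus\down K_j$ for each $j$. By (4), $\bigsqcup_{j\in J}b_j\in G$ for some infinite $J$. This element belongs to $K_j$ for all large $j\in J$, contrary to the choice of $b_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:closure}]
Additivity along a sequence is inherited by its subsequences. Given $(d_j)$, pass to a subsequence along which $F$ is additive. For $F\sqcup G$, pass to a further one along which $G$ is additive. For $G\circ F$, pass instead to a further one such that $G$ is additive along $(Fd_j)$.

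Let $F^*d=\lfp(\lambda y.\ d\sqcup Fy)$. Pass to a subsequence such that $F$ is additive along $(F^*d_j)$. For infinite $J$ put $y=\bigsqcup_{j\in J}F^*d_j$. Then $Fy=\bigsqcup_{j\in J}F(F^*d_j)\sq y$ and $\bigsqcup_{j\in J}d_j\sq y$. Hence $F^*(\bigsqcup_{j\in J}d_j)\sq y$. Monotonicity gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
We show by induction on star-free $\rr$ that $\rr^\sharp$ and $\sem{\rr}$ are almost additive. For elementary commands this follows from tameness. For a compound $\rr$, the map $\rr^\sharp$ is almost additive by the inductive hypothesis and Lemma~\ref{le:closure}. So every sequence in $B$ has a subsequence $(b_j)$ such that, for every infinite $J$,
\begin{equation}\label{eq:sandwich}
\sem{\rr}\Bigl(\bigsqcup_{j\in J}b_j\Bigr)\sq\rr^\sharp\Bigl(\bigsqcup_{j\in J}b_j\Bigr)=\bigsqcup_{j\in J}\rr^\sharp b_j=\bigsqcup_{j\in J}\sem{\rr}b_j .
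\end{equation}
Thus $\sem{\rr}$ is almost additive on the basis, and by tameness it is almost additive. This completes the induction. If all $b_j$ lie below $h$, the right-hand side of~\eqref{eq:sandwich} is below $\sem{\rr}h$. This is condition (4) of Theorem~\ref{th:criterion}, which is trivial for elementary commands.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:star}]
A finite derivation does not use (iter). Replace every command $\s$ in it by $\s^\circ$. Instances of (fix-star) become trivial, and instances of all other rules except (rec-star) remain instances of those rules. The translation of (rec-star) also preserves validity. Indeed, suppose $\sem{\fix{\s}}h\sq k'$, $\sem{\s}k'\sq l$ and $h\sqcup l\sq k$. For $b\in B(h)$, the element $y=\bsem{\fix{\s}}b$ is below $k'$, so $y=b\sqcup\sem{\s}y\sq h\sqcup l\sq k$.

Conversely, take a finite core derivation for $\rr^\circ$, by Theorem~\ref{th:criterion}. The premises of a core rule concern the command of its conclusion or its immediate subcommands. So each triple corresponds to an occurrence of a subcommand of $\rr$. Restore those subcommands, and insert (fix-star) after each (inv-fix) that corresponds to a star.
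\end{proof}

\section{Proofs for Section~\ref{sec:templates}}

\subsection{Sequences in Template Domains}

We have $d\sq d'$ if and only if $u_\ell(d)\le u_\ell(d')$ for all $\ell$, and $u_\ell(\bigsqcup X)=\sup_{d\in X}u_\ell(d)$. Forms are integer-valued, so $\sigma\in\bigsqcup X$ if and only if for each $\ell$ some $d\in X$ has $\ell\sigma\le u_\ell(d)$. As $\Lambda$ is finite, the join of an increasing chain is its union. As $\Lambda$ contains the variables and their opposites, the hull of a finite set is finite.

Every sequence has a regular subsequence, obtained by treating one form at a time. The \emph{tails} of a regular sequence $(d_j)$ are the elements $H_a\triangleq\bigsqcup_{j\ge a}d_j$. The bound $u_\ell(H_a)$ is $+\infty$ if $u_\ell(d_j)$ increases strictly, and is $u_\ell(d_a)$ otherwise. The same computation gives
\begin{equation}\label{eq:tails}
\bigsqcup_{j\in J}d_j=H_{\min J}\qquad\text{for every infinite }J .
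\end{equation}
So passing to a subsequence leaves the tails at the retained indices unchanged. We renumber subsequences from $0$ without comment.

\begin{lemma}[Witnesses of non-additivity]\label{le:witness}
If a monotone $F:\T\to\T$ is not almost additive, there are regular sequences $(d_j)$ and $(Fd_j)$, with tails $H_a$ and $T_a$, such that $FH_a\not\sq T_a$ for all $a$.
\end{lemma}

\begin{proof}
Take a sequence with no subsequence along which $F$ is additive, and pass to a subsequence such that $(d_j)$ and $(Fd_j)$ are regular. Always $T_a\sq FH_a$. If equality held for infinitely many $a$, then by~\eqref{eq:tails} the map $F$ would be additive along those indices. So it suffices to drop finitely many terms.
\end{proof}

\subsection{The Characterisation}

\begin{proof}[Proof of Proposition~\ref{pr:tame}]
Let $F$ satisfy $Fd=\bigsqcup_{\sigma\in d}F\sigma$ and be almost additive on the basis. Suppose it is not almost additive, and take $d_j,H_a,T_a$ from Lemma~\ref{le:witness}. Choose states $\beta_a\in H_a$ with $F\beta_a\not\sq T_a$, and pass to a subsequence such that $(\beta_a)$ is regular. For $N\in\N$ let
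\[
P_{a,N}\triangleq\{\sigma\mid\forall\ell\in\Lambda.\ \ell\sigma\ge\min(\ell\beta_a,N)\}\in\T .
\]
Then $\beta_a\in H_a\cap P_{a,N}$. Fix $N$. Each sequence $(\ell\beta_a)_a$ is non-increasing or tends to $+\infty$, so the sets $P_{a,N}$ form an increasing chain from some index on.

We claim that $d_a\cap P_{a,N}\ne\varnothing$ for all large $a$. Otherwise, apply asymptotic separation to the infinitely many indices of the chain at which the intersection is empty. By~\eqref{eq:tails} we obtain an $a$ with $H_a\cap P_{a,N}=\varnothing$, a contradiction.

Choose one such index for each of $N=0,1,\dots$, in increasing order. On this subsequence we have states $p_j\in d_j$ with
\[
\ell p_j\ge\min(\ell\beta_j,j)\qquad\text{for all }\ell\in\Lambda .
\]
Take an infinite $J$ such that $F$ is additive along $(p_j)_{j\in J}$ and $a=\min J$ satisfies $a\ge\ell\beta_0$ for all $\ell$. If $\ell\beta_j$ increases strictly, then $\ell p_j\to+\infty$. Otherwise $\ell\beta_a\le\ell\beta_0\le a$, so $\ell p_a\ge\ell\beta_a$. Therefore $\beta_a\in\bigsqcup_{j\in J}p_j$, and
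\[
F\beta_a\sq\bigsqcup_{j\in J}Fp_j\sq\bigsqcup_{j\in J}Fd_j=T_a ,
\]
contrary to the choice of $\beta_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:states}]
(1, $\Rightarrow$). Given a sequence of states, pass to a regular subsequence $(\sigma_j)$ inside one good cell $C$. Each $|\ell\sigma_j|$ is then constant or strictly increasing. Let $J$ be infinite with minimum $a$, and let $\tau\in\bigsqcup_{j\in J}\sigma_j\sq C$. Then $\sigma_a\preceq\tau\preceq\sigma_j$ for all large $j\in J$. If $\e$ is undefined on $C$ there is nothing to prove. Otherwise each $\ell(\e\tau)$ lies between $\ell(\e\sigma_a)$ and $\ell(\e\sigma_j)$, so $\e\tau\in\bigsqcup_{j\in J}\e\sigma_j$.

\medskip\noindent
(1, $\Leftarrow$). Suppose that $\Sigma$ is not a finite union of good cells. There are countably many cells, so some sequence of states $(\sigma_j)$ has only finitely many terms in each good cell. Pass to a subsequence such that $(\sigma_j)$ and $(\bsem{\e}\sigma_j)$ are regular, $\sem{\e}$ is additive along $(\sigma_j)$, and each form that increases strictly along $(\sigma_j)$ is positive at $\sigma_0$. The tail $H_a$ consists of the states $\tau$ with $\ell\tau=\ell\sigma_a$ for the constant forms and $\ell\tau\ge\ell\sigma_a$ for the increasing ones. It is a cell containing infinitely many terms. We obtain a contradiction by showing that $H_a$ is good for large $a$.

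We use the following observation. If states $\tau_a\in H_a$ are given for all large $a$, then the increasing forms tend to $+\infty$ along them. Hence, for every infinite set $J$ of these indices, with minimum $a$,
\begin{equation}\label{eq:cone}
\{\tau\in H_0\mid\tau_a\preceq\tau\}\subseteq\bigsqcup_{j\in J}\tau_j .
\end{equation}
The left-hand side contains $\sigma_j$ for all large $j$.

By regularity, $\e$ is defined at all of the $\sigma_j$ or at none. If at none, additivity gives $\sem{\e}H_0=\varnothing$, and $H_0$ is good. So assume it is defined at all of them. Suppose each $H_a$ contained a state $\tau_a$ at which $\e$ is undefined. Along some subsequence of $(\tau_a)$ the map $\sem{\e}$ is additive, so $\e$ is undefined on the hull of that subsequence. By~\eqref{eq:cone} this hull contains some $\sigma_j$, which is impossible. So $\e$ is defined throughout $H_a$ for large $a$.

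Fix $\ell$. If $\ell(\e\sigma_j)$ is constant, additivity makes $\ell\circ\e$ constant on these $H_a$. Otherwise, replacing $\ell$ by $-\ell$ if necessary, $\ell(\e\sigma_j)$ increases strictly, and additivity gives $\ell(\e\tau)\ge\ell(\e\sigma_a)$ for $\tau\in H_a$. Suppose $\ell\circ\e$ is monotone on no $H_a$. For all large $a$ choose $\tau_a\preceq\tau_a'$ in $H_a$ with $\ell(\e\tau_a')<\ell(\e\tau_a)$. Since $\ell(\e\tau_a)\to+\infty$, there is an infinite $J$ such that these values increase on $J$ and $\sem{\e}$ is additive along $(\tau_j)_{j\in J}$. For $a=\min J$, inclusion~\eqref{eq:cone} gives $\e\tau_a'\in\bigsqcup_{j\in J}\e\tau_j$. Hence $\ell(\e\tau_a')\ge\ell(\e\tau_a)$, a contradiction. So $\ell\circ\e$ is monotone on some tail, and on all later ones. As $\Lambda$ is finite, $H_a$ is good for large $a$.

\medskip\noindent
(2). By (1) it suffices to prove almost additivity on the basis. For a table given by $(P_j)$ and $(\pi_j)$, let $\kappa\sigma$ be the least $j$ with $\sigma\in P_j$, or $\infty$ if there is none. Given states $(\sigma_i)$, pass to a subsequence on which $\kappa\sigma_i$ is constant, or finite and strictly increasing. The sets $Q_i=\bigcup_{j<\kappa\sigma_i}P_j$ form an increasing chain in $\T$, and $\sigma_i\notin Q_i$. Pass to a subsequence on which a single form $\ell$ satisfies $\ell\sigma_i>u_\ell(Q_i)$ for all $i$.

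Let $J$ be infinite with minimum $a$, and let $\tau\in\bigsqcup_{i\in J}\sigma_i$. All these $\sigma_i$ satisfy $\ell\sigma_i>u_\ell(Q_a)$, hence so does $\tau$. Thus $\kappa\tau\ge\kappa\sigma_a$. If $\kappa\tau=\infty$, the table is undefined at $\tau$. If $\kappa\sigma_i$ is a finite constant $j$, then $\tau\in P_j$ and the result is $\pi_j$. In the remaining case $\kappa\sigma_i$ increases strictly, and the result $\pi_{\kappa\tau}$ lies in $\bigsqcup_{i\in J}\pi_{\kappa\sigma_i}$ by~\eqref{eq:tails}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:necessity}]
Suppose that $\e$ is finitely branching and $\sem{\e}$ is not almost additive. We refute condition (4) of Theorem~\ref{th:criterion}.

Take $d_j,H_a,T_a$ from Lemma~\ref{le:witness}. After passing to a subsequence, a single form $m$ satisfies $u_m(\sem{\e}H_a)>u_m(T_a)$ for all $a$. The bounds $t_j=u_m(\sem{\e}d_j)$ are therefore either constant and different from $+\infty$, or strictly decreasing. In both cases
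\begin{equation}\label{eq:excess}
u_m(\sem{\e}H_a)>t_a\qquad\text{for all }a .
\end{equation}
The $d_j$ do not form an increasing chain, since such a chain is dense and would give $\sem{\e}H_a=T_a$. So they are non-empty and one of their bounds decreases strictly. Hence $H_0\not\sq H_1$, also after passing to any subsequence.

\smallskip\noindent
\emph{Making the witnesses finite.}
In each $d_j$ choose a state $z_j$ with $u_m(\bsem{\e}z_j)=t_j$. For each $\ell$, choose also a state of $d_j$ at which $\ell$ equals $u_\ell(d_j)$ if this bound is finite, and is at least $j$ otherwise. List these $q=|\Lambda|+1$ states as $w_{1,j},\dots,w_{q,j}$, and let $d_j'\sq d_j$ be their hull. Then
\begin{equation}\label{eq:finite}
u_m(\sem{\e}d_j')=t_j,\qquad\bigsqcup_{j\in J}d_j'=H_{\min J}\quad\text{for every infinite }J .
\end{equation}
Pass to a subsequence such that each $(w_{i,j})_j$ is regular. The sets $d_j'$ and $\sem{\e}d_j'$ are finite. So if the $t_j$ decrease strictly, we can thin the sequence further to obtain
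\begin{equation}\label{eq:bands}
t_{j+1}<m\sigma\le t_j\qquad\text{for all }\sigma\in\sem{\e}d_j' .
\end{equation}

For a chain $P=(P_j)$, let $\mathsf{load}_P$ be the choice among the $q$ tables with chain $P$ and results $(w_{i,j})_j$. Then $\bsem{\mathsf{load}_P}\sigma=d_j'$ for the least $j$ with $\sigma\in P_j$. Fix a variable $x$, let $\mathsf{init}$ be $\mathsf{load}_P$ for $P_j=\{x\le j\}$, and let $b_j$ be a state with $x=j$. By~\eqref{eq:finite},
\begin{equation}\label{eq:init}
H_{\min J}\sq\sem{\mathsf{init}}\Bigl(\bigsqcup_{j\in J}b_j\Bigr)\qquad\text{for every infinite }J .
\end{equation}

\noindent
\emph{Case 1: $t_j$ is a constant $t$.}
Let $\rr=\mathsf{init};\e$. Then $u_m(\sem{\rr}\top)=t$. By~\eqref{eq:excess} and~\eqref{eq:init}, $u_m(\rr^\sharp(\bigsqcup_{j\in J}b_j))>t$ for every infinite $J$. So condition (4) fails.

\smallskip\noindent
\emph{Case 2: $t_j$ decreases strictly.}
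Let $\mathsf{back}$ be $\mathsf{load}_P$ for $P_j=\{m>t_{j+1}\}$, and let $\s=\e;\mathsf{back}$. By~\eqref{eq:bands}, each $d_j'$ is an invariant of $\s$, and $\bsem{\s}z_j=d_j'$.

By~\eqref{eq:excess}, for each $a\ge1$ there is $a'<a$ with $d'_{a'}\sq\sem{\s}H_a$. An invariant of $\s$ above $H_a$ is therefore above $d'_{a'}\sqcup H_a=H_{a'}$. Repeating this step, it is above $H_0$. An invariant containing $z_j$ for all $j$ in an infinite set $J$ contains the corresponding $d_j'$, hence $H_{\min J}$. Thus
\[
H_0\sq\fix{\s}^\sharp\Bigl(\bigsqcup_{j\in J}z_j\Bigr)\qquad\text{for every infinite }J .
\]
If $H_0\not\sq\sem{\fix{\s}}H_a$ for some $a$, then condition (4) fails for the command $\fix{\s}$, the precondition $H_a$ and the sequence $(z_j)_{j\ge a}$.

Otherwise $H_0\sq\sem{\fix{\s}}H_a$ for all $a$. Let $\rr=\mathsf{init};\fix{\s}$ and $h=\{x\ge1\}$. Since the $d_j'$ are invariants, $\sem{\rr}h=\bigsqcup_{j\ge1}d_j'=H_1$. By~\eqref{eq:init}, $H_0\sq\rr^\sharp(\bigsqcup_{j\in J}b_j)$ for every infinite $J$. As $H_0\not\sq H_1$, condition (4) fails for the sequence $(b_j)_{j\ge1}$.
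\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{pr:necessity}. The implication (3)$\Rightarrow$(1), for any $E$, follows from Proposition~\ref{pr:tame} and Theorem~\ref{th:finite}. The statement about deterministic commands is Proposition~\ref{pr:states}.

For (2)$\Rightarrow$(3), only asymptotic separation needs proof. Let $(d_j)$ and $(P_j)$ be as in its definition. Fix a variable $x$ and a regular sequence of states $(\pi_j)$ along which $x$ increases strictly. Let $\e$ be the table given by $(P_j)$ and $(\pi_j)$. Since $d_j\cap P_j=\varnothing$, we have $x>\pi_j(x)$ throughout $\sem{\e}d_j$. Take an infinite $J$, with minimum $a$, such that $\sem{\e}$ is additive along $(d_j)_{j\in J}$. Then $x>\pi_a(x)$ throughout $\sem{\e}(\bigsqcup_{j\in J}d_j)$. The table sends each state of $P_a$ to some $\pi_i$ with $i\le a$. Hence $\bigsqcup_{j\in J}d_j$ is disjoint from $P_a$.
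\end{proof}

\subsection{Linear Templates}

\begin{lemma}[Separation of hexagons]\label{le:hex}
Let $\Lambda$ be hexagonal and let $d,d'\in\T$ be non-empty and disjoint. Then $u_\ell(d)+u_{-\ell}(d')<0$ for some $\ell\in\Lambda$.
\end{lemma}

\begin{proof}
Both sets are products over the same blocks of one or two variables, so their factors are disjoint in some block. After changing the sign of a variable if necessary, the forms of this block are the differences between at most three nodes: its variables and the constant $0$. The system $\ell\le\min(u_\ell(d),u_\ell(d'))$, over these forms, has no integer solution.

A system of difference constraints with integer bounds has an integer solution unless its graph has a simple cycle of negative weight~\cite[\S24.4]{CLRS}. Here such a cycle has at most three edges. It uses bounds of both $d$ and $d'$, since each set is non-empty. If it has three edges, two take their bounds from the same set, say for the forms $\ell_1$ and $\ell_2$. Replace them by the edge for $\ell_1+\ell_2\in\Lambda$, using $u_{\ell_1+\ell_2}\le u_{\ell_1}+u_{\ell_2}$. We are left with a negative cycle consisting of one edge from each set, as required.
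\end{proof}

For $v\in\Z^n$ let $\Lambda_v\triangleq\{\ell\in\Lambda\mid\ell v=0\}$. Call $v\ne0$ an \emph{axis} if $\Z v=\{\sigma\mid\forall\ell\in\Lambda_v.\ \ell\sigma=0\}$. In that case $\Z v\in\T$. The next lemma generalises the octagon example of \S\ref{sec:examples}.

\begin{lemma}[Sliding along an axis]\label{le:slide}
Let $n\ge2$, let $v$ be an axis, and let $P\in\T$ satisfy $P\cap\Z v=\varnothing$ and $u_\ell(P)\ge0$ for all $\ell\in\Lambda_v$. Then some valid triple for a loop-free counter program has no finite derivation.
\end{lemma}

\begin{proof}
The set $\Lambda_v$ is non-empty since $n\ge2$. For each $\ell\in\Lambda_v$ choose $w_\ell\in P$ with $\ell w_\ell\ge0$. Let $\mathsf{move}$ be the choice among the translations by the vectors $w_\ell$, each written as a sequence of increments and decrements. Let $\mathsf{test}$ be the sequence of the guards $\ell\le0?$ for $\ell\in\Lambda_v$, so that $\sem{\mathsf{test}}d=d\cap\Z v$. Put $\rr=\mathsf{move};\mathsf{test}$.

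We have $\bsem{\mathsf{move}}(jv)\sq P+jv$, which is disjoint from $\Z v$. So $\tr{\Z v}{\rr}{\varnothing}$ is valid. If it had a finite derivation, the claim in the proof of Theorem~\ref{th:criterion}, (1)$\Rightarrow$(3), would give an element $d$ with $\rr^\sharp d=\varnothing$ that contains $jv$ for infinitely many $j\ge0$. The element $y=\sem{\mathsf{move}}d$ contains $w_\ell+jv$ for all these $j$ and all $\ell\in\Lambda_v$.

For large $i$ we then have $\ell(iv)\le u_\ell(y)$ for every $\ell\in\Lambda$. Indeed, if $\ell v>0$ the bound is infinite. If $\ell v<0$ the left-hand side tends to $-\infty$. If $\ell v=0$ the bound is at least $\ell w_\ell\ge0$. So $iv\in y\cap\Z v=\rr^\sharp d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
(3)$\Rightarrow$(2). Let $(d_j)$ and $(P_j)$ be as in the definition of asymptotic separation. The conclusion is immediate if some $P_j$ is empty or infinitely many $d_j$ are empty. Otherwise Lemma~\ref{le:hex} gives a single form $\ell$ with $u_\ell(d_j)+u_{-\ell}(P_j)<0$ for all $j$ in an infinite set $J$. A state $\sigma\in P_{\min J}$ lies in all these $P_j$, so $u_\ell(d_j)\le\ell\sigma-1$ for all $j\in J$. Hence $\sigma\notin\bigsqcup_{j\in J}d_j$.

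\medskip\noindent
(2)$\Rightarrow$(1). Every cell is good for a translation. For a guard, cut each cell along the constraint of the guard. So the counter commands are piecewise monotone, and Theorem~\ref{th:main} applies.

\medskip\noindent
(1)$\Rightarrow$(3). We only assume finite derivability of valid triples for loop-free counter programs, which also proves the last assertion of the theorem. For $n=1$ the template is hexagonal, so let $n\ge2$. Every axis $v$ has the following two properties.
\begin{enumerate}
\item[(A)] $|\ell v|\le1$ for all $\ell\in\Lambda$.
\item[(B)] If $\ell_1,\ell_2\in\Lambda$ satisfy $\ell_1v=1$, $\ell_2v=-1$ and $\ell_1+\ell_2\ne0$, then $\ell_1+\ell_2$ is a positive multiple of a form in $\Lambda$.
\end{enumerate}

Suppose (A) fails for $\ell$, and let $P=\{\ell=1\}$. This set is non-empty because the coefficients of $\ell$ are coprime, and it is disjoint from $\Z v$. No form in $\Lambda_v$ is proportional to $\ell$, so each is unbounded above on $P$. Lemma~\ref{le:slide} gives a contradiction.

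Suppose (B) fails, and let $P=\{\ell_1\le-1,\ \ell_2\le-1\}$. The two forms are linearly independent, so $P$ is non-empty. It is disjoint from $\Z v$. A non-zero, non-negative combination of $\ell_1$ and $\ell_2$ that vanishes at $v$ is a positive multiple of $\ell_1+\ell_2$. So no $\ell\in\Lambda_v$ is such a combination. By Farkas' lemma, for each $\ell\in\Lambda_v$ there is an integer vector $w$ with $\ell_1w\le0$, $\ell_2w\le0$ and $\ell w>0$. Thus $\ell$ is unbounded above on $P$, and Lemma~\ref{le:slide} again gives a contradiction.

It remains to deduce hexagonality from (A) and (B). All three properties are unaffected by changing the sign of a variable. Write $\mathbf{1}_x$ for the unit vector of $x$.
\begin{enumerate}[(i)]
\item The vectors $\pm\mathbf{1}_x$ are axes. By (A), all coefficients lie in $\{0,\pm1\}$.
\item Deleting a variable from a form with at least two variables gives a form in $\Lambda$. To see this, let $\varepsilon$ be the coefficient of the variable $x$, and apply (B) with $v=\varepsilon\mathbf{1}_x$ and $\ell_2=-\varepsilon x$.
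\item $\Lambda$ does not contain both $x-y$ and $x+y$. If $x-y\in\Lambda$, then $\mathbf{1}_x+\mathbf{1}_y$ is an axis, and $x+y$ takes the value $2$ on it.
\item No form has three or more variables. Otherwise, by (ii) and sign changes, $x+y+z\in\Lambda$, and so $x+y$, $y+z$, $x+z\in\Lambda$. Applying (B) with $v=\mathbf{1}_y$, $\ell_1=x+y$ and $\ell_2=-y-z$ gives $x-z\in\Lambda$, contrary to (iii).
\item No variable $y$ occurs in two-variable forms with two different variables $x$ and $z$. Otherwise, after sign changes, $x-y$ and $z-y$ are in $\Lambda$. Applying (B) with $v=\mathbf{1}_x+\mathbf{1}_y$, $\ell_1=x$ and $\ell_2=z-y$ gives $x-y+z\in\Lambda$, contrary to (iv).
\end{enumerate}
By (i), (iii), (iv) and (v), the template is hexagonal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:affine}]
Under the stated conditions, each guard is constant or equivalent to a counter guard. For an assignment $\e$, each $\ell\circ\e$ is an affine function of one form, so every cell is good. All commands are therefore piecewise monotone, and Theorems~\ref{th:linear} and~\ref{th:main} give finite completeness.

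Conversely, hexagonality is necessary by Theorem~\ref{th:linear}. Suppose that one of the listed linear forms, call it $m$, is not an integer multiple of a form in $\Lambda$. Then $m\ne0$, and $m$ is proportional to no form in $\Lambda$. There are programs $\mathsf{g}_1,\mathsf{g}_2$ that have a non-empty result exactly on the states of $\{m\le c\}$ and of $\{m>c\}$ respectively, for some $c$. They are the guard and its negation, or $\e;(\ell\le0?)$ and $\e;(\ell\ge1?)$.

Let $\mathsf{step}$ be the choice among all increments and decrements. Fix a variable $x$, and let $\mathsf{set}_i\triangleq\fix{\mathsf{step}};(x=i?)$, where the equality test is a sequence of two guards. Then $\bsem{\mathsf{set}_i}\sigma=\{x=i\}$ for all $\sigma$. Put
\[
\rr\triangleq\bigl((\mathsf{g}_1;\mathsf{set}_1)+(\mathsf{g}_2;\mathsf{set}_{-1})\bigr);\ (x=0?).
\]
On each state exactly one branch has a non-empty result, so $\sem{\rr}\top=\varnothing$.

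No form in $\Lambda$ vanishes on all of the kernel of $m$. Hence there is $w\in\Z^n$ with $mw=0$ and $\ell w\ne0$ for all $\ell\in\Lambda$. For an infinite $J\subseteq\N$ let $d=\bigsqcup_{j\in J}jw$. For any $z\in\Z^n$, the state $iw+z$ lies in $d$ for large $i$, and $m(iw+z)=mz$. So $d$ meets both $\{m\le c\}$ and $\{m>c\}$. The result of the choice on $d$ contains $\{x=1\}\sqcup\{x=-1\}$, which contains the zero state. Thus $\rr^\sharp d\ne\varnothing$, and condition (4) of Theorem~\ref{th:criterion} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:decide}]
By Theorems~\ref{th:linear}, \ref{th:main} and~\ref{th:criterion}, a star-free triple is valid if and only if it has a finite core derivation. Such derivations can be enumerated and checked. The side condition of (basic) is decidable by assumption. Inclusions, finite joins and density of finite families are expressible in Presburger arithmetic.

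It remains to enumerate the invalid triples. We show by induction on $\rr$ that the states of $\sem{\rr}d$ can be enumerated, uniformly, from an enumeration of the states of $d$. The hull of an enumerable set $X$ is enumerable, since $\tau$ belongs to it exactly when for each $\ell$ some $\sigma\in X$ has $\ell\tau\le\ell\sigma$. So it suffices to enumerate $\bsem{\rr}\sigma$ for a given state $\sigma$.

For an elementary command, deciding $\sem{\e}\sigma\sq\varnothing$ and $\sem{\e}\sigma\sq\tau$ for successive states $\tau$ computes the result. Sequences and choices follow from the inductive hypothesis. For $\fix{\s}$, increasing chains are dense, so $\sem{\s}$ preserves their joins. Hence $\bsem{\fix{\s}}\sigma$ is the union of the iterates $y_0=\varnothing$, $y_{i+1}=\sigma\sqcup\sem{\s}y_i$, which are uniformly enumerable.

A triple $\tr{h}{\rr}{k}$ is invalid exactly when the enumeration of $\sem{\rr}h$ produces a state outside $k$. Running this enumeration alongside the search for a derivation decides validity, and yields a derivation when the triple is valid.
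\end{proof}

\end{document}
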